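\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}

\title[Rotating stars with variable entropy]{Rotating stars with an arbitrary distribution of entropy and angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct rotating stars for the Euler--Poisson system of an ideal gas with $\gamma>4/3$, prescribing the joint distribution of entropy and angular momentum over the mass. Every compactly supported distribution with one sense of rotation is allowed, so neither the rotation nor the variation of entropy has to be small. The stars have compact support and satisfy the Solberg--H{\o}iland criterion, and as a set they are nonlinearly stable under axisymmetric perturbations. The proof adapts the dual variational problem used in \cite{Cheng} for the semigeostrophic system with a free surface.
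\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Euler--Poisson system describes a gas held together by its own gravity. A rotating star is a steady solution with compact support in which the gas turns about an axis. Auchmuty and Beals \cite{AB} constructed such stars by minimizing the energy, with a prescribed distribution of angular momentum of any size. Caffarelli and Friedman \cite{CF} studied their free surface, and Strauss and Wu \cite{SW} reached rapid rotation by global continuation. Nonlinear stability of minimizers was proved by Rein \cite{Rein} without rotation and by Luo and Smoller \cite{LS2} with rotation. In all these works the pressure is a function of the density alone. The angular velocity is then constant on cylinders, and the system reduces to a scalar equation. When the entropy varies, the angular velocity can change along vertical lines and this reduction fails. Such stars are called baroclinic; see \cite{Tassoul}.

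Much less is known for variable entropy. Luo and Smoller \cite{LS1} and Wu \cite{Wu} prescribed the entropy as a function of position and solved the scalar equation obtained by taking the divergence of the momentum balance. Wu also studied the reverse problem of finding the angular velocity from a given density, and Yuan \cite{Yuan} gave a variational construction under an additional symmetry ansatz. The closest result is that of Jang, Strauss and Wu \cite{JSW}. They solve the full system for small angular velocity and small variation of entropy by perturbing a non-rotating star, and they identify the loss of variational structure as an obstacle to the earlier methods. To our knowledge, the counterpart of the theorem of Auchmuty and Beals has remained open:
\begin{quote}
Given how the mass is distributed over the values of entropy and angular momentum, is there a rotating star with this distribution?
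\end{quote}
These are the natural data, because a smooth axisymmetric flow conserves both quantities along particle paths. Equilibria with such data have been computed numerically in \cite{YFY}.

In this work we give a positive answer for an ideal gas with $\gamma>4/3$, with no smallness assumption. The system is
\begin{gather}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad
\partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)+\nabla p=\rho\nabla U,\label{EP1}\\
\partial_t(\rho\theta)+\nabla\cdot(\rho\theta v)=0,\qquad
p=(\rho\theta)^\gamma,\qquad U=\rho*|x|^{-1}.\label{EP2}
\end{gather}
Here $\rho$ is the density, $v$ the velocity and $p$ the pressure, and $\theta=e^{s/\gamma}$ is the potential temperature associated with the entropy $s$. Let $(r,\varphi,z)$ be cylindrical coordinates and let $j=rv_\varphi$ be the angular momentum per unit mass. For a steady axisymmetric rotation $v=(j/r)e_\varphi$, the system becomes
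\begin{equation}\label{steady}
\nabla p=\rho\nabla U+\rho\,\frac{j^2}{r^3}\,e_r .
\end{equation}
The region $\{\rho>0\}$ is unknown, and $p$ vanishes on its boundary. We prescribe the measure
\begin{equation}\label{distr}
\nu=(\theta,j)_\sharp(\rho\,dx).
\end{equation}

The principle that a stable circular vortex minimizes energy among the rearrangements of its rings goes back to Fj{\o}rtoft \cite{Fj}. Rearrangements are not closed under weak limits, so we use transport plans. Fix a box $\Lambda=[\theta_-,\theta_+]\times[-j_+,j_+]$ with $\theta_->0$. We call $y=(\theta,j)\in\Lambda$ a label and write $\ell=j^2/2$. For a finite measure $\Gamma\geq0$ on $\R^3\times\Lambda$, let $\rho_\Gamma$ and $\sigma_\Gamma$ be the marginals on $\R^3$ of $\Gamma$ and $\theta\Gamma$. Thus $\theta_-\rho_\Gamma\le\sigma_\Gamma\le\theta_+\rho_\Gamma$. Given a finite measure $\nu\geq 0$ on $\Lambda$, let $\M_\nu$ be the set of axisymmetric $\Gamma$ with marginal $\nu$ on $\Lambda$, with $\sigma_\Gamma\in L^\gamma(\R^3)$ and with $\int \ell r^{-2}d\Gamma<\infty$. We minimize
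\begin{equation}\label{energy}
E(\Gamma)=\frac1{\gamma-1}\int\sigma_\Gamma^\gamma\,dx+\int\frac{\ell}{r^2}\,d\Gamma-\frac12D(\rho_\Gamma,\rho_\Gamma),\qquad
e(\nu)=\inf_{\M_\nu}E,
\end{equation}
where $D(f,g)=\iint f(x)g(x')|x-x'|^{-1}dx\,dx'$.

Our starting point is Cheng's treatment \cite{Cheng} of the semigeostrophic system with a free surface, which builds on \cite{CGKP,CS}. There the energy is minimized over the fluid domain and a transport plan together. In the dual problem the domain is eliminated by an explicit pointwise minimization. Equality of the two problems then identifies the free surface as a level set and the plan as a map. We follow this scheme. The variable $\sigma=\rho\theta$ is taken from \cite{CM}, and the use of $r^{-2}$ as a coordinate from \cite{SBN,CS}.

The main new difficulty is that the cost of placing the label $y$ at $x$ is
\begin{equation}\label{cost}
c(x,y)=\theta\,\Pi(x)+\frac{\ell}{r^2}-U(x),\qquad \Pi=\frac{\gamma}{\gamma-1}\,\sigma^{\gamma-1},
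\end{equation}
where both $\Pi$ and $U$ are unknown. The nondegeneracy that turns the plan into a map therefore has to be proved. We show that the gravity of a minimizer has a nonzero vertical component everywhere off one horizontal plane. The vertical balance then determines $\theta$ at almost every point, and the radial balance determines $j$.

Throughout, $\gamma>4/3$. Axisymmetric means invariant under rotations about the $z$-axis. We identify absolutely continuous measures with their densities, and write $\rho_n,\sigma_n$ for $\rho_{\Gamma_n},\sigma_{\Gamma_n}$. Narrow convergence is tested against bounded continuous functions, and vague convergence against compactly supported ones. On the axis, $\ell/r^2$ means $0$ if $\ell=0$ and $+\infty$ otherwise, so that this function is lower semicontinuous. We put $A_R=\{R<r<2R,\ |z|<R\}$.

The paper is arranged as follows. Section 2 treats $E$ and its dual problem, and proves that minimizing sequences are compact. In Section 3 we show that every minimizer is a star (Theorem \ref{main}). We also give a class of $\nu$ for which the stars are baroclinic and are smooth off the axis and the equatorial plane (Theorem \ref{smooth}). Section 4 proves stability, allowing for entropy production in shocks (Theorem \ref{stab}). We do not prove uniqueness, and we do not treat $\gamma\le4/3$, where \cite{JSW} has results for small data.

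\section{The study of the functional $E$}

\subsection{The least energy}

For $\eta>0$ let $k_\eta(x)=\min(|x|^{-1},\eta^{-1})$. This kernel is bounded and $\eta^{-2}$-Lipschitz. By Young's inequality, for $f,g\geq0$,
\begin{equation}\label{young}
0\le D(f,g)-\iint k_\eta(x-x')f(x)g(x')\,dx\,dx'\le(4\pi\eta)^{1/2}\|f\|_{4/3}\|g\|_{4/3}.
\end{equation}

\begin{lem}\label{basic}
$(i)$ If the mass of $\Gamma\in\M_\nu$ is at most $M$, then
\[
E(\Gamma)\ge\frac1{2(\gamma-1)}\int\sigma_\Gamma^\gamma\,dx+\int\frac\ell{r^2}\,d\Gamma-C(M,\gamma,\theta_-).
\]

$(ii)$ If $\Gamma_n\to\Gamma$ narrowly and $\sigma_n$ is bounded in $L^\gamma$, then the third term in \eqref{energy} converges, and each of the first two is lower semicontinuous.
\end{lem}

\begin{proof}
Optimizing over $\eta$ in \eqref{young} gives $D(\rho,\rho)\le CM^{2/3}\int\rho^{4/3}$. Since $\gamma>4/3$, we have $\rho^{4/3}\le\epsilon\rho^\gamma+C_\epsilon\rho$ for every $\epsilon>0$. This proves $(i)$. In $(ii)$, $\rho_n$ is bounded in $L^{4/3}$, so $D(\rho_n,\rho_n)$ converges by \eqref{young}. Moreover $\sigma_n\rightharpoonup\sigma_\Gamma$ in $L^\gamma$, and $\ell/r^2$ is nonnegative and lower semicontinuous.
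\end{proof}

\begin{lem}\label{least}
We have $e(0)=0$, and the following hold.

$(i)$ $-\infty<e(\nu)<0$ if $\nu\ne0$.

$(ii)$ $e(\nu^1+\nu^2)\le e(\nu^1)+e(\nu^2)$. The inequality is strict if $\nu^1,\nu^2\neq0$ and both have minimizers with compact support.

$(iii)$ If $\nu_n\to\nu$ narrowly, then $e(\nu)\le\liminf e(\nu_n)$.
\end{lem}

\begin{proof}
The plan $|A_R|^{-1}\chi_{A_R}dx\otimes\nu$ has energy at most
\[
CR^{-3(\gamma-1)}+CR^{-2}-\frac{\nu(\Lambda)^2}{10R}.
\]
This is negative for large $R$, because $3(\gamma-1)>1$. Together with Lemma \ref{basic}, this gives $(i)$.

For $(ii)$, take $\Gamma^i\in\M_{\nu^i}$, translate $\Gamma^2$ by $te_3$ and add it to $\Gamma^1$. As $t\to\infty$, the first term of \eqref{energy} tends to the sum of the two separate terms. The second term is additive, and the gravitational cross term is nonpositive. If both supports are compact, they are disjoint for some finite $t$. The first term is then exactly additive, and the cross term is strictly negative.

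Part $(iii)$ is proved in the appendix.
\end{proof}

\subsection{The dual problem}

Let $\nu\ne0$ and $S=\operatorname{supp}\nu$. For a given bounded continuous $U$, the energy with frozen gravity is
\[
E^U(\Gamma)=\frac1{\gamma-1}\int\sigma_\Gamma^\gamma\,dx+\int\Big(\frac\ell{r^2}-U\Big)d\Gamma .
\]
For a bounded upper semicontinuous $a:S\to\R$, define
\begin{gather}
\Pi_a(x)=\max_{y\in S}\ \frac1\theta\Big(a(y)+U(x)-\frac\ell{r^2}\Big)_+,\label{Pia}\\
J^U_\nu(a)=\int a\,d\nu+\int_{\R^3}\min_{b\ge0}\Big(\frac{b^\gamma}{\gamma-1}-b\,\Pi_a(x)\Big)dx.\label{dual}
\end{gather}
The inner minimum corresponds to the infimum over the free surface in the dual functional of \cite{Cheng}. It is attained only at
\[
b=\sigma_a(x):=\Big(\frac{\gamma-1}\gamma\,\Pi_a(x)\Big)^{1/(\gamma-1)}.
\]
By \eqref{Pia},
\begin{equation}\label{constraint}
\theta\,\Pi_a(x)+\frac\ell{r^2}-U(x)\ge a(y)\qquad\text{for all }x\in\R^3,\ y\in S .
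\end{equation}
We denote by $K_a$ the set of $(x,y)$ for which equality holds.

\begin{lem}\label{duality}
$(i)$ $\Pi_a$ is continuous. If $U\in C^1$, it is locally Lipschitz off the axis.

$(ii)$ $E^U(\Gamma)\ge J^U_\nu(a)$ for all $\Gamma\in\M_\nu$. Equality holds if and only if $\sigma_\Gamma=\sigma_a$ a.e.\ and $\Gamma$ is concentrated on $K_a$.
\end{lem}

\begin{proof}
The function maximized in \eqref{Pia} is continuous in $x$ for each $y$, so $\Pi_a$ is lower semicontinuous. It is also jointly upper semicontinuous and $S$ is compact, so $\Pi_a$ is upper semicontinuous. Off the axis the function is locally Lipschitz in $x$, uniformly in $y$. This proves $(i)$.

Integrating \eqref{constraint} against $\Gamma$ gives
\[
E^U(\Gamma)\ge\int a\,d\nu+\int\Big(\frac{\sigma_\Gamma^\gamma}{\gamma-1}-\sigma_\Gamma\Pi_a\Big)dx\ge J^U_\nu(a).
\]
The two conditions in $(ii)$ are the cases of equality in these two steps.
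\end{proof}

We now show that at a minimizer of $E$ the dual problem is solvable with no gap.

\begin{prop}\label{EL}
Let $\nu\neq0$, let $\Gamma$ minimize $E$ in $\M_\nu$, and put $\rho=\rho_\Gamma$ and $U=\rho*|x|^{-1}$. Then $\rho$ is bounded with compact support, $U\in C^{1,\alpha}(\R^3)$ for all $\alpha<1$, and $U\to0$ at infinity. Moreover there are $\kappa>0$ and a bounded upper semicontinuous function $a\le-\kappa$ on $S$ such that $E^U(\Gamma)=J_\nu^U(a)$.
\end{prop}

\begin{proof}
Let $M=\nu(\Lambda)$. Define $\Pi$ and $c$ by \eqref{cost}, using an axisymmetric Borel representative of $\sigma=\sigma_\Gamma$. The function $c$ is $\Gamma$-integrable. For any $\Gamma'\in\M_\nu$, differentiating $E((1-t)\Gamma+t\Gamma')$ at $t=0$ gives
\begin{equation}\label{var}
\int c\,d\Gamma'\ge\int c\,d\Gamma .
\end{equation}

Let $A$ be the solid ring generated by a closed square with rational vertices in the half-plane $\{r>0\}$. Let $c_A(y)$ be the average of $c(\cdot,y)$ over $A$. Let $\Gamma^0$ be the restriction of $\Gamma$ to $\{c(x,y)>c_A(y)\}$, with marginal $\nu^0$ on $\Lambda$. Applying \eqref{var} to
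\[
\Gamma'=\Gamma-\Gamma^0+|A|^{-1}\chi_A\,dx\otimes\nu^0
\]
shows that $\Gamma^0=0$. There are countably many such rings. Hence for $\Gamma$-a.e.\ $(x,y)$ we have $c(x,y)\le c_A(y)$ for all of them.

Let $N$ be the null set consisting of the axis and of the points that are not Lebesgue points of both $\Pi$ and $U$, viewed as functions of $(r,z)$. Put
\[
a(y)=\inf_{x'\notin N}c(x',y).
\]
This function is upper semicontinuous. Shrinking $A$ to the circle through a point $x'\notin N$, and using $\rho(N)=0$, we obtain
\begin{equation}\label{contact}
c(x,y)=a(y)\qquad\text{for $\Gamma$-a.e.\ }(x,y).
\end{equation}

Next we bound $a$ from above. If $R$ is so large that $\rho(B_R)\ge M/2$, then $U\ge M/(8R)$ on $A_R$. Some point $x'\in A_R\setminus N$ satisfies $\sigma(x')\le\theta_+M/|A_R|$. Therefore, for all $y$,
\[
a(y)\le c(x',y)\le CR^{-3(\gamma-1)}+\frac{j_+^2}{2R^2}-\frac M{8R}.
\]
Fixing $R$ large, we get $a\le-\kappa<0$. By \eqref{contact},
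\begin{equation}\label{upper}
\theta_-\Pi\le(U-\kappa)_+\qquad\text{a.e.}
\end{equation}

Since $\rho\in L^{4/3}$, the Hardy--Littlewood--Sobolev inequality gives $U\in L^{12}$. Then \eqref{upper} gives $\rho\in L^{12(\gamma-1)}$, and $12(\gamma-1)>4$. So $\rho\in L^1\cap L^4$, and $U$ is bounded, continuous and tends to zero at infinity. Using \eqref{upper} again, $\rho$ is bounded with compact support. Hence $U\in C^{1,\alpha}$. Also $a\ge-\sup U$, so $a$ is bounded.

The definition of $a$ gives $\Pi\ge\Pi_a$ outside $N$. By \eqref{contact}, equality holds a.e.\ on $\{\sigma>0\}$. On $\{\sigma=0\}\setminus N$ it holds because $0=\Pi\ge\Pi_a\ge0$. Thus $\sigma=\sigma_a$ a.e., and $\Gamma$ is concentrated on $K_a$. Lemma \ref{duality} completes the proof.
\end{proof}

\subsection{Existence and compactness of minimizers}

We use concentration-compactness \cite{Lions}. Splitting is excluded by extracting a second minimizer from the escaping mass, a device we take from \cite{FL}.

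\begin{thm}\label{compact}
Let $\nu_n\to\nu\ne0$ narrowly, and let $\Gamma_n\in\M_{\nu_n}$ satisfy $\limsup E(\Gamma_n)\le e(\nu)$. After vertical translations and passage to a subsequence, $\Gamma_n$ converges narrowly to a minimizer $\Gamma$ of $E$ in $\M_\nu$. Moreover
\[
\sigma_n\to\sigma_\Gamma\ \text{ in }L^1\cap L^\gamma,\qquad
\int\frac{\ell}{r^2}\,d\Gamma_n\to\int\frac{\ell}{r^2}\,d\Gamma .
\]
In particular, $E$ has a minimizer in $\M_\nu$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}, $\sigma_n$ is bounded in $L^\gamma$. For large $n$ we have $D(\rho_n,\rho_n)\ge|e(\nu)|>0$. On the other hand, \eqref{young} gives
\[
D(\rho_n,\rho_n)\le C\eta^{1/2}+\frac C\eta\sup_x\rho_n(B_R(x))+\frac CR .
\]
Taking $\eta$ small and $R$ large, we find balls $B_R(x_n)$ whose mass is bounded below. Their rotated copies have the same mass, so $x_n$ stays at a bounded distance from the axis. After vertical translations, a subsequence of $\Gamma_n$ converges vaguely to some $\Gamma\ne0$. Its marginal $\nu^1$ on $\Lambda$ satisfies $\nu^1\le\nu$.

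Choose $R_n\to\infty$ so slowly that the restriction $\Gamma_n^{\rm in}$ of $\Gamma_n$ to $B_{R_n}\times\Lambda$ converges narrowly to $\Gamma$. Put $\Gamma_n^{\rm out}=\Gamma_n-\Gamma_n^{\rm in}$. Its marginal on $\Lambda$ converges to $\nu-\nu^1$. The densities $\rho_n^{\rm in}$ are tight, and $\rho_n^{\rm out}$ vanishes on $B_{R_n}$. So $D(\rho_n^{\rm in},\rho_n^{\rm out})\to0$ by \eqref{young}, and
\[
E(\Gamma_n)=E(\Gamma_n^{\rm in})+E(\Gamma_n^{\rm out})+o(1).
\]
Lemmas \ref{basic} and \ref{least} now give
\[
e(\nu)\ge E(\Gamma)+\limsup E(\Gamma_n^{\rm out})\ge e(\nu^1)+e(\nu-\nu^1)\ge e(\nu).
\]
Consequently $\Gamma$ is a minimizer in $\M_{\nu^1}$, and
\[
e(\nu)=e(\nu^1)+e(\nu-\nu^1),\qquad\limsup E(\Gamma_n^{\rm out})=e(\nu-\nu^1).
\]

Suppose $\nu^1\ne\nu$. The same argument applies to $\Gamma_n^{\rm out}$. It yields a nonzero $\nu^2\le\nu-\nu^1$ which has a minimizer and satisfies $e(\nu-\nu^1)=e(\nu^2)+e(\nu-\nu^1-\nu^2)$. Both minimizers have compact support by Proposition \ref{EL}. Lemma \ref{least}$(ii)$ gives the contradiction
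\begin{align*}
e(\nu)&=e(\nu^1)+e(\nu^2)+e(\nu-\nu^1-\nu^2)\\
&>e(\nu^1+\nu^2)+e(\nu-\nu^1-\nu^2)\ge e(\nu).
\end{align*}

Hence $\nu^1=\nu$, no mass escapes, and $\Gamma_n\to\Gamma$ narrowly. Since $\limsup E(\Gamma_n)\le E(\Gamma)$, Lemma \ref{basic}$(ii)$ forces each term of \eqref{energy} to converge. Weak convergence and convergence of norms give $\sigma_n\to\sigma_\Gamma$ in $L^\gamma$. Tightness then gives convergence in $L^1$.
\end{proof}

\section{Existence of rotating stars}

\subsection{Basic definitions and main results}

\begin{defn}
A \emph{rotating star with distribution $\nu$} is a triple $(\rho,\theta,j)$ of axisymmetric Borel functions with the following properties.

$(i)$ $\rho\ge0$ is bounded with compact support, and $\theta$ and $j/r$ are bounded on $\{\rho>0\}$.

$(ii)$ Equation \eqref{distr} holds.

$(iii)$ Equation \eqref{steady} holds in the sense of distributions on $\R^3$, with $p=(\rho\theta)^\gamma$ and $U=\rho*|x|^{-1}$.
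\end{defn}

Such a triple gives a stationary weak solution of \eqref{EP1}--\eqref{EP2} on all of $\R^3$, with $v=(j/r)e_\varphi$. Indeed, for every bounded axisymmetric function $F$, integration in $\varphi$ shows that $\nabla\cdot(Fe_\varphi)=0$ and $\nabla\cdot(Fe_\varphi\otimes e_\varphi)=-Fr^{-1}e_r$ as distributions.

\begin{thm}\label{main}
Let $\gamma>4/3$, and let $\nu\ne0$ be a finite nonnegative measure with compact support in $\{\theta>0,\ j\ge0\}$. Then there is a rotating star with distribution $\nu$. More precisely, $E$ has a minimizer in $\M_\nu$, and every minimizer has the form $(id,\theta,j)_\sharp(\rho\,dx)$ for such a star. After a vertical translation, this star has the following properties, where $\Pi=\frac\gamma{\gamma-1}p^{(\gamma-1)/\gamma}$.

$(i)$ $\rho,\theta,j$ are even in $z$. The functions $p$ and $\Pi$ are continuous on $\R^3$ and locally Lipschitz off the axis.

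$(ii)$ Off the axis, the star occupies $\Omega=\{r>0,\ |z|<h(r)\}$. The function $h\geq0$ is continuous on $(0,\infty)$ and locally Lipschitz where it is positive.

$(iii)$ There is a concave function $\Psi$ on $\R^2$ such that $U=\Psi(\Pi,r^{-2})$ in $\Omega$, and $(\theta,j^2/2)$ is a supergradient of $\Psi$ at $(\Pi,r^{-2})$ a.e.\ in $\Omega$. In particular, for a.e.\ $x,x'\in\Omega$,
\begin{equation}\label{hoiland}
\big(\theta(x)-\theta(x')\big)\big(\Pi(x)-\Pi(x')\big)+\frac{j(x)^2-j(x')^2}2\Big(\frac1{r^2}-\frac1{r'^2}\Big)\le0 .
\end{equation}
\end{thm}

The infinitesimal form of \eqref{hoiland} says that the quadratic form $-d\theta\,d\Pi+r^{-3}d(j^2)\,dr$ is nonnegative. This is the Solberg--H{\o}iland criterion for stability against axisymmetric convection \cite{Tassoul}. For constant $\theta$ it says that $j$ is a nondecreasing function of $r$, as in the classical theory.

\begin{thm}\label{smooth}
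In Theorem \ref{main}, suppose that in the variables $(\theta,\ell)$ the measure $\nu$ equals $g\chi_V\,d\theta\,d\ell$. Here $V$ is a bounded open convex set, and $g\in C^\infty(\overline V)$ is positive on $\overline V$. Then every minimizing star has the following properties.

$(i)$ $\rho,\theta,j$ are smooth in $\Omega\setminus\{z=0\}$.

$(ii)$ If $\partial V$ contains no segment on which $\theta$ is constant, then $j$ is not a function of $r$ alone in $\Omega$. Thus the star is baroclinic.
\end{thm}

For example, $V$ may be any disc whose closure lies in $\{\theta>0,\ \ell\ge0\}$.

\subsection{The minimizer is given by a map}

Let $\nu$ be as in Theorem \ref{main}, and let $\Gamma$ be a minimizer. Take $\rho,U,a,\kappa$ from Proposition \ref{EL}, and write $\Pi=\Pi_a$ and $\sigma=\sigma_a$. We translate $\Gamma$ so that $\int z\rho\,dx=0$. The first lemma uses two-point rearrangement \cite{BT}, applied to the gas together with its labels.

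\begin{lem}\label{gravity}
$\rho$ and $U$ are even in $z$, and $\partial_zU<0$ in $\{z>0\}$.
\end{lem}

\begin{proof}
Fix $t\ge0$ and let $H=\{z>t\}$. Let $\bar x$ be the reflection of $x$ in $\partial H$. For $x\in H$ put $m(x)=\rho(x)+\rho(\bar x)$ and $n(x)=\rho(x)-\rho(\bar x)$. Then
\[
D(\rho,\rho)=\frac12\iint_{H\times H}\big(m(x)m(x')k^+(x,x')+n(x)n(x')k^-(x,x')\big)\,dx\,dx',
\]
where $k^\pm(x,x')=|x-x'|^{-1}\pm|x-\bar x'|^{-1}$. Note that $k^->0$ on $H\times H$.

Let $T$ exchange $x$ and $\bar x$ whenever $x\in H$ and $n(x)<0$, and fix all other points. This involution preserves Lebesgue measure and $r$, and it commutes with rotations about the axis. So $(T\times id)_\sharp\Gamma$ lies in $\M_\nu$, and the first two terms of \eqref{energy} are unchanged. The map leaves $m$ unchanged and replaces $n$ by $|n|$. It therefore increases $D(\rho,\rho)$ by
\[
2\iint_{H\times H}n_+(x)\,n_-(x')\,k^-(x,x')\,dx\,dx'.
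\]
By minimality this integral vanishes, so $n$ has only one sign in $H$.

That sign is fixed by the identity
\[
\int_H(z-t)\,n\,dx=\int_{\R^3}(z-t)\rho\,dx=-t\,\nu(\Lambda).
\]
For $t=0$ it gives $n=0$, so $\rho$ and $U$ are even. For $t>0$ it gives $n\le0$ and $n\not\equiv0$. Then for $x\in\partial H$,
\[
\partial_zU(x)=\int_H\frac{(z'-t)\,n(x')}{|x-x'|^3}\,dx'<0 .\qedhere
\]
\end{proof}

\begin{lem}\label{monge}
There are axisymmetric Borel functions $\theta(x),j(x)$, even in $z$, such that $\Gamma=(id,\theta,j)_\sharp(\rho\,dx)$ and
\begin{equation}\label{balance}
\theta\,\nabla\Pi=\nabla U+\frac{j^2}{r^3}\,e_r\qquad\rho\text{-a.e.}
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{duality}$(i)$, $\Pi$ is differentiable at almost every $x$ with $r>0$ and $z\ne0$. Take such a point, and suppose $(x,y)\in K_a$ with $y=(\theta,j)$. For this $y$, the left side of \eqref{constraint} has a minimum at $x$. So its gradient vanishes there, which is \eqref{balance}.

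The vertical component reads $\theta\,\partial_z\Pi=\partial_zU$. The right side is nonzero by Lemma \ref{gravity}. Hence $\partial_z\Pi\ne0$, and since $j\ge0$,
\begin{equation}\label{labels}
\theta=\frac{\partial_zU}{\partial_z\Pi},\qquad j=\big(r^3(\theta\,\partial_r\Pi-\partial_rU)\big)^{1/2}.
\end{equation}
Thus $x$ determines $y$. As $\Gamma$ is concentrated on $K_a$ and $\rho$ is absolutely continuous, $\Gamma$ is induced by the map \eqref{labels}. By \eqref{Pia}, $\Pi$ is axisymmetric and even in $z$, so the same is true of this map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A minimizer exists by Theorem \ref{compact}. Let $\Gamma$ be any minimizer. Lemma \ref{monge} gives \eqref{distr} and $\sigma=\rho\theta$. Hence
\[
p=\sigma^\gamma=\Big(\frac{\gamma-1}\gamma\,\Pi\Big)^{\gamma/(\gamma-1)} .
\]
Property $(i)$ follows from Lemmas \ref{duality}, \ref{gravity} and \ref{monge}. On $K_a$ we have $j^2/(2r^2)\le U-\kappa$, so the velocity is bounded.

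The chain rule gives $\nabla p=\sigma\nabla\Pi$ a.e. Multiplying \eqref{balance} by $\rho$, we obtain \eqref{steady} off the axis; where $\Pi=0$, both sides vanish a.e. The right side of \eqref{steady} is bounded by $C(1+r^{-1})$ and has compact support, so it is integrable. Since $p$ is bounded, cutting a test function off at distance $\epsilon$ from the axis produces an error $O(\epsilon)$. Thus \eqref{steady} holds on $\R^3$.

Define the concave Lipschitz function
\begin{equation}\label{Psi}
\Psi(q,w)=\min_{y\in S}\big(\theta q+\ell w-a(y)\big),\qquad(q,w)\in\R^2 .
\end{equation}
By \eqref{Pia}, for $r>0$ we have $\Pi>0$ if and only if $U>\Psi(0,r^{-2})$. Also $\Psi(0,r^{-2})\ge\kappa$. By Lemma \ref{gravity}, $z\mapsto U(r,z)$ maps $[0,\infty)$ decreasingly onto $(0,U(r,0)]$. Its inverse $\zeta(r,\cdot)$ is jointly continuous, and is $C^1$ where it is positive. So $(ii)$ holds with
\[
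h(r)=\zeta\big(r,\min\{\Psi(0,r^{-2}),U(r,0)\}\big).
\]

If $x\in\Omega$, equality holds in \eqref{constraint} for some $y$. Hence $U=\Psi(\Pi,r^{-2})$ in $\Omega$. For a.e.\ $x\in\Omega$ the label of $x$ attains the minimum in \eqref{Psi}, so $(\theta,\ell)$ is a supergradient. Inequality \eqref{hoiland} is the monotonicity of the superdifferential.
\end{proof}

\subsection{Regularity and baroclinicity}

\begin{proof}[Proof of Theorem \ref{smooth}]
Consider the map $\Xi(r,z)=(\Pi(r,z),r^{-2})$ on $\{r>0,\ 0<z<h(r)\}$. Since $\Psi$ is strictly increasing in $q$, this map is a bijection onto the open set
\[
Q=\{(q,w):\ w>0,\ 0<q<\Pi(w^{-1/2},0)\}.
\]
Its inverse is given by $r=w^{-1/2}$ and $z=\zeta(r,\Psi(q,w))$. Both maps are locally Lipschitz, and by \eqref{labels},
\[
|\det D\Xi|=2r^{-3}|\partial_z\Pi|=\frac{2|\partial_zU|}{r^3\theta}\qquad\text{a.e.}
\]
Counting both halves of the star, the mass element is $4\pi r\rho\,dr\,dz$. Its image under $\Xi$ has density
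\begin{equation}\label{f}
f(q,w)=\frac{2\pi r^4\big(\frac{\gamma-1}\gamma q\big)^{1/(\gamma-1)}}{\big|\partial_zU\big(r,\zeta(r,\Psi(q,w))\big)\big|},\qquad r=w^{-1/2}.
\end{equation}
This function is positive and continuous in $Q$. Since $\Xi$ is locally bi-Lipschitz, Theorem \ref{main}$(iii)$ gives $(\theta,\ell)=\nabla\Psi\circ\Xi$ a.e. So $\nabla\Psi$ pushes $f\chi_Q$ to $g\chi_V$. By \eqref{Psi}, all supergradients of $\Psi$ lie in $\overline V$. Thus Lemma \ref{caff} in the appendix applies.

We argue by induction, with H\"older exponents that may decrease at each step. Suppose that $U$ is locally $C^{k+1,\alpha}$ in $\Omega\setminus\{z=0\}$ and that $\Psi$ is locally $C^{k,\alpha}$ in $Q$. This holds for $k=0$. By \eqref{f}, $f$ is locally $C^{k,\alpha}$, so $\Psi$ is locally $C^{k+2,\alpha}$ by Lemma \ref{caff}. We have $\Psi(\Pi,r^{-2})=U$ and $\partial_q\Psi\ge\theta_-$. The implicit function theorem therefore shows that $\Pi$ is locally $C^{k+1,\alpha}$. The same then holds for $\theta=\partial_q\Psi\circ\Xi$ and for $\rho=\sigma/\theta$. Since $-\Delta U=4\pi\rho$, the potential $U$ is locally $C^{k+3,\alpha}$. This closes the induction.

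Hence $\rho,\theta,\ell$ are smooth in $\Omega\setminus\{z=0\}$. As $\det D^2\Psi>0$, the set $\nabla\Psi(Q)$ is open. It is therefore contained in $V\subset\{\ell>0\}$, and $j=\sqrt{2\ell}$ is smooth too. This proves $(i)$.

For $(ii)$, suppose $j$ depends only on $r$. Then $\partial_q\partial_w\Psi=0$ in $Q$. Choose a rectangle $(0,q_0)\times I\subset Q$, with $I$ an open interval. On it,
\[
\Psi(q,w)=F(q)+G(w),\qquad F''<0,\quad G''<0 .
\]
Put $\theta^*=F'(0+)$ and $L=G'(I)$. Then $L$ is an open interval, and $\{\theta^*\}\times L\subset\overline V$.

Let $(q',w')\in Q$, and suppose $(\theta,\ell)=\nabla\Psi(q',w')$ has $\ell\in L$. Pick $w\in I$ with $G'(w)=\ell$. Monotonicity of $\nabla\Psi$ between $(q',w')$ and $(q,w)$ gives $(\theta-F'(q))(q'-q)\le0$. Letting $q\downarrow0$, we find $\theta\le\theta^*$. So the open set $\{\theta>\theta^*,\ \ell\in L\}$ has zero $\nu$-measure, and it does not meet $V$. It follows that $\{\theta^*\}\times L\subset\partial V$, contrary to the assumption.
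\end{proof}

\begin{rem}
The equatorial plane has to be excluded in $(i)$. The proof shows that the Jacobian of $(r,z)\mapsto(\theta,\ell)$ has absolute value $4\pi r\rho/g(\theta,\ell)$. This stays away from zero near any point of $\Omega$. If the map were $C^1$ near a point of $\Omega\cap\{z=0\}$, evenness would make its Jacobian vanish there.
\end{rem}

\section{Stability under axisymmetric perturbations}

\subsection{Definition of accessible states and main result}

A \emph{state} is an axisymmetric triple $X=(\rho,\theta,v)$ with $\rho\ge0$ and $\theta\ge\theta_-$, such that $\rho$, $p=(\rho\theta)^\gamma$ and $\rho|v|^2$ are integrable. Its distribution is defined by \eqref{distr}, with $j=rv_\varphi$. Its total energy is
\[
\mathcal H(X)=\int\Big(\frac12\rho|v|^2+\frac p{\gamma-1}\Big)dx-\frac12D(\rho,\rho).
\]
We compare two states by
\[
d(X,\bar X)=\|\rho-\bar\rho\|_1+\|p-\bar p\|_1+\|\sqrt\rho\,v-\sqrt{\bar\rho}\,\bar v\|_2 .
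\]
Let $\mathcal S_\nu$ be the set of minimizing stars of Theorem \ref{main}, including their vertical translates.

\begin{defn}
A state $X=(\rho,\theta,v)$ is \emph{accessible from $\nu$} if there is $\Gamma\in\M_\nu$ with $\rho_\Gamma=\rho$ such that $\theta'\le\theta(x)$ and $j'=j(x)$ for $\Gamma$-a.e.\ $(x,\theta',j')$.
\end{defn}

Consider an axisymmetric flow in which each particle keeps its angular momentum and does not lose entropy. Its state at any time is accessible from the initial distribution: take for $\Gamma$ the joint law of present position and initial label. This includes smooth flows and piecewise smooth flows with entropy-increasing shocks.

\begin{thm}\label{stab}
Let $\nu$ be as in Theorem \ref{main}, with support in $\Lambda$. For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $X^0$ be a state whose distribution $\nu^0$ is supported in $\Lambda$, and suppose $d(X^0,\mathcal S_\nu)<\delta$. Then every state $X$ that is accessible from $\nu^0$ and has $\mathcal H(X)\le\mathcal H(X^0)$ satisfies $d(X,\mathcal S_\nu)<\epsilon$.
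\end{thm}

So a flow of the above kind whose energy does not increase stays near $\mathcal S_\nu$ for as long as it exists. As in \cite{Rein,LS2}, we do not address the global existence of such flows.

\subsection{Compactness of states with nearly minimal energy}

\begin{prop}\label{states}
Let $\nu$ be as in Theorem \ref{stab}, and let $\nu_n\to\nu$ narrowly on $\Lambda$. Let $X_n$ be accessible from $\nu_n$, with $\limsup\mathcal H(X_n)\le e(\nu)$. After vertical translations, a subsequence of $X_n$ converges in $d$ to an element of $\mathcal S_\nu$.
\end{prop}

\begin{proof}
Let $\Gamma_n$ be the plans given by accessibility. Then $\sigma_n\le\rho_n\theta_n$, so $\sigma_n^\gamma\le p_n$, and
\[
\mathcal H(X_n)=E(\Gamma_n)+\frac12\int\rho_n\big(v_{n,r}^2+v_{n,z}^2\big)dx+\frac1{\gamma-1}\int(p_n-\sigma_n^\gamma)\,dx .
\]
By Lemma \ref{least}$(iii)$, $E(\Gamma_n)\to e(\nu)$ and the last two terms tend to zero. Apply Theorem \ref{compact}. By Theorem \ref{main}, the limit $\Gamma$ is induced by a star $(\bar\rho,\bar\theta,\bar j)$. We have $\sigma_n\to\bar\sigma=\bar\rho\bar\theta$ in $L^1\cap L^\gamma$, and hence $p_n\to\bar p$ in $L^1$.

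Extend $\bar y=(\bar\theta,\bar j)$ outside the star by a constant in $\Lambda$. For every continuous $b:\R^3\to\Lambda$,
\begin{align*}
\limsup\int|y-\bar y(x)|\,d\Gamma_n
&\le\int|y-b(x)|\,d\Gamma+\frac1{\theta_-}\int|b-\bar y|\,\bar\sigma\,dx\\
&\le\frac2{\theta_-}\int|b-\bar y|\,\bar\sigma\,dx .
\end{align*}
The right side can be made arbitrarily small, so $\int|y-\bar y(x)|\,d\Gamma_n\to0$. The two components of this limit give
\[
\|\sigma_n-\rho_n\bar\theta\|_1\to0,\qquad\int\rho_n|j_n-\bar j|\,dx\to0 .
\]
The first implies $\rho_n\to\bar\rho$ in $L^1$.

It remains to treat $u_n=\sqrt{\rho_n}\,j_n/r$. Along a subsequence, $u_n\to\bar u=\sqrt{\bar\rho}\,\bar j/r$ a.e.\ on $\{\bar\rho>0\}$. Also $\|u_n\|_2\to\|\bar u\|_2$ by Theorem \ref{compact}. Hence $\int u_n\bar u\to\|\bar u\|_2^2$, and $u_n\to\bar u$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Suppose the theorem fails for some $\epsilon$. Then there are states $X_n^0$ with distributions $\nu_n$ on $\Lambda$, and states $X_n$ accessible from $\nu_n$, such that
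\[
d(X_n^0,\mathcal S_\nu)\to0,\qquad\mathcal H(X_n)\le\mathcal H(X_n^0),\qquad d(X_n,\mathcal S_\nu)\ge\epsilon .
\]
By Proposition \ref{states}, $\mathcal S_\nu$ is compact modulo vertical translations. So we may assume $X_n^0\to\bar X\in\mathcal S_\nu$ in $d$.

The densities of $X_n^0$ converge in $L^1$ and are bounded in $L^\gamma$. By \eqref{young}, $\mathcal H(X_n^0)\to\mathcal H(\bar X)=e(\nu)$. Along a subsequence, the labels $\theta=p^{1/\gamma}/\rho$ and $j=rv_\varphi$ of $X_n^0$ converge a.e.\ on $\{\bar\rho>0\}$. Thus $\nu_n\to\nu$ narrowly. Proposition \ref{states}, applied to $X_n$, now contradicts $d(X_n,\mathcal S_\nu)\ge\epsilon$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{least}$(iii)$]
Choose $\Gamma_n\in\M_{\nu_n}$ with $E(\Gamma_n)\le e(\nu_n)+1/n$. By Lemma \ref{basic}, $\sigma_n$ is bounded in $L^\gamma$. We relabel $\Gamma_n$, and then move it off the axis to control the change in rotational energy.

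Fix $\epsilon,\delta,\eta\in(0,1)$. Partition $\Lambda$ into finitely many Borel sets $\Lambda_i$ of diameter at most $\epsilon$, whose relative boundaries are $\nu$-null. Put $m_{n,i}=\min\{\nu_n(\Lambda_i),\nu(\Lambda_i)\}$. Let $\rho_{n,i}$ be the marginal on $\R^3$ of the restriction of $\Gamma_n$ to $\R^3\times\Lambda_i$. Define
\[
\Gamma_n'=\sum_{i:\ m_{n,i}>0}\frac{m_{n,i}}{\nu_n(\Lambda_i)\,\nu(\Lambda_i)}\ \rho_{n,i}\,dx\otimes\nu|_{\Lambda_i}.
\]
Its marginal $\nu_n'$ on $\Lambda$ satisfies $\nu_n'\le\nu$. Since $\nu_n(\Lambda_i)\to\nu(\Lambda_i)$ and each label moves by at most $\epsilon$,
\[
\rho_n'\le\rho_n,\qquad\|\rho_n-\rho_n'\|_1\to0,\qquad\sigma_n'\le(1+\epsilon/\theta_-)\,\sigma_n .
\]

The map $T(r,\varphi,z)=(\sqrt{r^2+\delta},\varphi,z)$ is injective and volume preserving off the axis, and it moves points by at most $\sqrt\delta$. Let $\Gamma_n''=(T\times id)_\sharp\Gamma_n'\in\M_{\nu_n'}$. Then $\|\sigma_n''\|_\gamma=\|\sigma_n'\|_\gamma$. Within each $\Lambda_i$ the value of $\ell$ varies by at most $j_+\epsilon$, so
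\[
\int\frac\ell{r^2}\,d\Gamma_n''=\int\frac\ell{r^2+\delta}\,d\Gamma_n'\le\int\frac\ell{r^2}\,d\Gamma_n+\frac{C\epsilon}\delta .
\]
By \eqref{young} and the Lipschitz bound on $k_\eta$,
\[
|D(\rho_n'',\rho_n'')-D(\rho_n,\rho_n)|\le C\eta^{1/2}+C\eta^{-2}\delta^{1/2}+o(1).
\]
Parts $(i)$ and $(ii)$ of the lemma give $e(\nu)\le e(\nu_n')+e(\nu-\nu_n')\le E(\Gamma_n'')$. Therefore
\[
e(\nu)\le\liminf e(\nu_n)+C\big(\epsilon/\delta+\eta^{-2}\delta^{1/2}+\eta^{1/2}\big).
\]
Let $\epsilon\to0$, then $\delta\to0$, and finally $\eta\to0$.
\end{proof}

The last lemma is Caffarelli's interior regularity theory \cite{Caf1,Caf2} in dimension two; see also \cite{Fig}. Convexity of $V$ makes $-\Psi$ an Alexandrov solution in $Q$, with Monge--Amp\`ere density locally bounded above and below. In the plane such a solution is strictly convex, so the interior $C^{1,\alpha}$ and Schauder estimates apply.

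\begin{lem}\label{caff}
Let $V\subset\R^2$ be bounded, open and convex, and let $g\in C^\infty(\overline V)$ be positive on $\overline V$. Let $Q\subset\R^2$ be open, and let $f\in C^{k,\alpha}_{\rm loc}(Q)$ be positive and integrable, with $k\ge0$ and $0<\alpha<1$. Suppose that $\Psi$ is concave on $\R^2$, that all its supergradients lie in $\overline V$, and that $\nabla\Psi_\sharp(f\chi_Q)=g\chi_V$. Then $\Psi$ is locally $C^{k+2,\beta}$ in $Q$, with an exponent $\beta>0$ that may depend on the compact subset, and $\det D^2\Psi=f/g(\nabla\Psi)$ in $Q$.
\end{lem}

\end{document}
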